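# Primitivity of prime rings with many idempotents, without a base field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ara and Bell proved that a prime von Neumann regular algebra of countable dimension over a field is primitive. We strengthen this in two directions. First, a prime ring in which every nonzero right ideal contains a nonzero idempotent is primitive whenever it is a subquotient of a countably generated algebra over a commutative ring. This also removes Ara and Bell's hypothesis on the centres of corners. Second, a prime regular ring is primitive whenever it embeds in a ring that is countably generated as a left module over a left Noetherian subring, which need not be central or commutative. Four counterexamples show that natural further weakenings fail.

## 1. Introduction

Rings are associative and need not have an identity. A ring $R$ is *regular* if $a\in aRa$ for all $a\in R$. We call $R$

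* *idempotent-rich* if every nonzero right ideal contains a nonzero idempotent;
* *countably separated* if some countable set of nonzero elements meets every nonzero two-sided ideal.

Regular rings are idempotent-rich, and so are semiprimitive exchange rings [N].

### Known results

Kaplansky [K] asked whether every prime regular ring is primitive. Goodearl [G] proved this for self-injective rings. Fisher and Snider [FS] proved that a prime, idempotent-rich, countably separated ring is primitive. The general answer is negative, by Domanov [D]; Abrams, Bell and Rangaswamy [ABR] gave further counterexamples. To my knowledge, the strongest general result under a countable generation hypothesis is the following.

**Theorem (Ara–Bell [AB, Theorems 1.1 and 3.2]).** *Let $R$ be a prime algebra of countable dimension over a field. Suppose that every nonzero right ideal contains a nonzero idempotent $e$ such that the centre of $eRe$ is a field. (This is automatic if $R$ is regular.) Then $R$ is left and right primitive.*

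More recently, Petukhov [P] studied the opposite implication, from the existence of a suitable faithful simple module to countable separation.

### New results

Consider the following condition on a ring $R$.

**(L)** For every nonzero ideal $I$ and every nonzero right ideal $K$, there are $x\in I$ and $0\ne a\in K$ with $xa=a$.

**Theorem A.** *Let $R$ be a prime ring that is a homomorphic image of a subring of a countably generated algebra over a commutative ring.*

1. *If $R$ is idempotent-rich, then $R$ is left and right primitive.*
2. *If $R$ satisfies* (L), *then $R$ is left primitive. In particular, this holds if $a\in RaRa$ for all $a\in R$.*

Part 1 improves the Ara–Bell theorem in three ways. The condition on centres is dropped. The field is replaced by any commutative ring. Finally, $R$ itself need not be countably generated: for example, it suffices that its central closure have countable dimension over its extended centroid.

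Part 2 needs no idempotents. It applies to prime left V-rings in this class, because every left ideal of a left V-ring is idempotent [MV].

For regular rings, the coefficients need not be central or commutative.

**Theorem B.** *Let $T$ be a unital ring that is countably generated as a left module over a left Noetherian unital subring. Then every prime regular subring of $T$ is left and right primitive. More generally, so is every prime homomorphic image of a regular subring of $T$.*

In particular, a prime regular ring of countable left dimension over an arbitrary division subring is primitive. The regular case of the Ara–Bell theorem is the case of a central subfield. Theorem 4.4 gives a more general, intrinsic form of Theorem B.

The last theorem shows the limits of these results.

**Theorem C.**

1. *There is a countable prime ring, neither left nor right primitive, in which every nonzero two-sided ideal contains a nonzero idempotent.*
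2. *There is a prime idempotent-rich ring, neither left nor right primitive, that embeds in a ring of countable left and right dimension over a division subring.*
3. *Over every field there is a countably separated, countable-dimensional prime algebra that satisfies* (L) *and is left primitive, but is not right primitive.*
4. *There is a prime regular ring $R$, neither left nor right primitive, that is free of countable rank on both sides over a commutative subring $B$. Under the continuum hypothesis, one can also arrange that all ideals of $B$ and all one-sided ideals of $R$ are countably generated.*

By C(1), idempotents in two-sided ideals do not suffice in A(1). By C(2), "regular" cannot be replaced by "idempotent-rich" in Theorem B. By C(3), the conclusion of A(2) cannot be made two-sided. By C(4), "left Noetherian" in Theorem B cannot be replaced by "commutative", nor, under the continuum hypothesis, by "all left ideals are countably generated".

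**Notation.** We write $R^1=\mathbb Z\oplus R$ for $R$ with an identity adjoined, and $(a)$ for the ideal generated by $a$. The right and left annihilators of $Y$ in $R$ are $r(Y)$ and $\ell(Y)$.

## 2. A criterion for primitivity

**Lemma 2.1.** *Let $R$ be prime. If $R$ is idempotent-rich, then $R$ and $R^{\mathrm{op}}$ satisfy* (L). *If $a\in RaRa$ for all $a\in R$, then $R$ satisfies* (L).

*Proof.* Let $I$ be a nonzero ideal and $K$ a nonzero right ideal. The right ideal $K\cap I$ contains $KI\neq0$. If $R$ is idempotent-rich, take $x=a$ to be a nonzero idempotent in $K\cap I$. Under the second hypothesis, any nonzero $a\in K\cap I$ lies in $RaRa\subseteq Ia$.

It remains to show that $R^{\mathrm{op}}$ is idempotent-rich when $R$ is. If $a\ne0$, then $aR\neq0$ contains a nonzero idempotent $e=ab$. The element $bea\in Ra$ is idempotent, and it is nonzero because $a(bea)b=e$. ∎

The next lemma is a mild variant of the Fisher–Snider criterion [FS].

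**Lemma 2.2.** *A nonzero countably separated ring satisfying* (L) *is left primitive.*

*Proof.* Choose nonzero ideals $I_1,I_2,\dots$ such that every nonzero ideal contains one of them. Start with any $a_0\ne0$. By (L), choose recursively $x_n\in I_n$ and $0\ne a_n\in a_{n-1}R^1$ with $x_na_n=a_n$.

Then $(1-x_i)a_n=0$ for $1\le i\le n$. Hence the left ideal $\sum_iR^1(1-x_i)$ does not contain $1$, so it lies in a maximal left ideal $M$ of $R^1$. Each $x_n$ fixes the nonzero element $1+M$ of $R^1/M$. Thus $R^1/M$ is a simple $R$-module whose annihilator contains no $I_n$. It is therefore faithful. ∎

## 3. Proof of Theorem A

The Capelli polynomials are
$$c_n(x_1,\dots,x_n;y_1,\dots,y_{n-1})=\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\,x_{\sigma(1)}y_1x_{\sigma(2)}y_2\cdots y_{n-1}x_{\sigma(n)},$$
with $c_1=x_1$. Their use as a test for linear dependence in prime rings is classical; see [BMM]. We need only the definition.

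Say that $c_n$ *vanishes on* a subset $X\subseteq R$ if it is zero whenever all $x_i\in X$ and all $y_j\in R$. Say that $X$ has *finite rank* if some $c_n$ vanishes on it.

**Lemma 3.1.** *Let $R$ be prime, and let $X\subseteq R$ have finite rank and contain a nonzero element. Then there is $0\neq d\in R$ with the following property: if $x\in R$ satisfies $xa=a$ for some $0\ne a\in X$, then $d\in(x)$.*

*Proof.* Since $c_1$ does not vanish on $X$, there is $n\ge1$ such that $c_{n+1}$ vanishes on $X$ and $c_n$ does not. Fix $v_i\in X$ and $r_j\in R$ with
$$d=c_n(v_1,\dots,v_n;r_1,\dots,r_{n-1})\ne0 .$$

Suppose $xa=a$ with $0\ne a\in X$. Put $u=1-x\in R^1$, so that $ua=0$. For every $s\in R$,
$$0=u\,c_{n+1}(v_1,\dots,v_n,a;\;r_1u,\dots,r_{n-1}u,s).$$
In each monomial on the right, each of the first $n$ alternating positions is immediately preceded by $u$. So the monomial is zero unless $a$ is in the last position. The equation therefore reads $0=d'sa$, where
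$$d'=u\,c_n(v_1,\dots,v_n;r_1u,\dots,r_{n-1}u)\in R .$$
Thus $d'Ra=0$, and primeness gives $d'=0$. Since $u=1-x$, we have $d'\equiv d \pmod{(x)}$. Hence $d\in(x)$. ∎

**Proposition 3.2.** *Let $R$ be a prime homomorphic image of a subring of a countably generated algebra over a commutative ring. Suppose that for each nonzero ideal $I$ there are $x\in I$ and $0\neq a\in R$ with $xa=a$. Then $R$ is countably separated.*

*Proof.* Let $T$ be a countably generated algebra over a commutative ring $\Lambda$, let $R'\subseteq T$ be a subring, and let $\pi:R'\to R$ be a surjective homomorphism. The $\Lambda$-module $T$ is spanned by a sequence $t_1,t_2,\dots$ of words in the generators. Let $V_m$ be the span of $t_1,\dots,t_m$.

The polynomial $c_{m+1}$ is $\Lambda$-multilinear and alternating in its $x$-variables, so it vanishes on $V_m$. Hence the sets $X_m=\pi(R'\cap V_m)$ have finite rank in $R$. Their union is $R$.

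For each $X_m\neq\{0\}$, take $d_m$ as in Lemma 3.1. Given a nonzero ideal $I$, choose $x$ and $a$ as in the hypothesis, and choose $m$ with $a\in X_m$. Then $d_m\in(x)\subseteq I$. ∎

**Proof of Theorem A.** If $R$ satisfies (L), it is countably separated by Proposition 3.2, and so it is left primitive by Lemma 2.2. Together with Lemma 2.1, this proves part 2. For part 1, apply Lemma 2.1 and part 2 to both $R$ and $R^{\mathrm{op}}$. ∎

Ara and Bell end their paper by proving that four conditions are equivalent for the algebras in the next corollary [AB, Proposition 3.4]. One of them is that the centre of every nonzero corner is a field. We can now show that these conditions always hold.

**Corollary 3.3.** *Let $R$ be a prime algebra of countable dimension over an uncountable field $k$. Suppose every nonzero two-sided ideal contains a nonzero idempotent. Then, for each nonzero idempotent $e$, the centre of $eRe$ is an algebraic field extension of $k$.*

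*Proof.* The ring $eRe$ is prime, so its nonzero central elements are not zero divisors in it. It therefore suffices to show that every central element $z\notin ke$ is algebraic.

By Proposition 3.2, some nonzero ideal $N$ lies in $R(z-\lambda e)R$ for uncountably many $\lambda\in k$. Choose $0\ne b\in eNe$. For these $\lambda$ we can write $b=(z-\lambda e)b_\lambda$ with $b_\lambda\in eRe$.

By countable dimension there is a nontrivial relation $\sum_i\gamma_ib_{\lambda_i}=0$ with distinct $\lambda_i$. Multiplying by $\prod_i(z-\lambda_ie)$ gives $p(z)b=0$, where
$$p(t)=\sum_i\gamma_i\prod_{j\ne i}(t-\lambda_j)\neq0.$$
Hence $p(z)=0$. ∎

## 4. Proof of Theorem B

With noncentral coefficients the Capelli identities are unavailable, and we use annihilators instead.

Call $X\subseteq R$ *annihilator-finite* if every $Y\subseteq X$ has a finite subset $Y_0$ with $r(Y)=r(Y_0)$. In that case the right ideals $r(Y)$, for $Y\subseteq X$, satisfy the descending chain condition. Indeed, given $r(Y_1)\supseteq r(Y_2)\supseteq\cdots$, apply the definition to $\bigcup_nY_n$.

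Write $RY=\sum_{y\in Y}Ry$. The first lemma is standard; we include a proof that does not require an identity.

**Lemma 4.1.** *Let $R$ be regular, $Y\subseteq R$ finite, and $a\in R$. Then $r(Y)\subseteq r(a)$ if and only if $a\in RY$.*

*Proof.* We first find $e\in RY$ with $Y(1-e)=0$, by induction on $|Y|$. For $Y=\varnothing$ take $e=0$. Suppose $e$ works for $Y$, and let $y\in R$. Put $z=y(1-e)$ and choose $w$ with $z=zwz$. The element $e'$ defined by $1-e'=(1-e)(1-wz)$ works for $Y\cup\{y\}$.

Now if $r(Y)\subseteq r(a)$, then $a(1-e)R=0$. Regularity gives $a=ae\in RY$. The converse is clear. ∎

**Lemma 4.2.** *Let $R$ be a regular ring that is a countable union of annihilator-finite sets. Then every $K\subseteq R$ has a countable subset $K_0$ with $\ell(K_0)=\ell(K)$.*

*Proof.* Suppose not. By transfinite recursion, choose $a_\alpha\in R$ and $k_\alpha\in K$ for $\alpha<\omega_1$ such that
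$$a_\alpha k_\alpha\ne0,\qquad a_\alpha k_\beta=0\quad(\beta<\alpha).$$
Choose $z_\alpha$ with $a_\alpha k_\alpha z_\alpha a_\alpha k_\alpha=a_\alpha k_\alpha$, and put $b_\alpha=a_\alpha k_\alpha z_\alpha a_\alpha$. Then
$$b_\alpha k_\alpha\neq0,\qquad b_\alpha=b_\alpha k_\alpha z_\alpha a_\alpha,\qquad b_\alpha k_\beta=0\quad(\beta<\alpha).$$

The sum of the nonzero left ideals $Rb_\alpha$ is direct. Indeed, suppose $\sum_{i=1}^ms_ib_{\alpha_i}=0$ with $\alpha_1<\dots<\alpha_m$. Right multiplication by $k_{\alpha_1}z_{\alpha_1}a_{\alpha_1}$ gives $s_1b_{\alpha_1}=0$, and the other terms vanish in turn.

Some infinite set $Y$ of the elements $b_\alpha$ lies in a single annihilator-finite set. By Lemma 4.1, $Y\subseteq RY_0$ for some finite $Y_0\subseteq Y$. This contradicts directness. ∎

**Proposition 4.3.** *A regular ring that is a countable union of annihilator-finite sets is countably separated.*

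*Proof.* Let $R$ be such a ring, and fix an annihilator-finite subset $X$. Put $\mathcal H=\{r(Y):Y\subseteq X\}$. Call $H\in\mathcal H$ *good* if there is a countable set $F_H\subseteq R\setminus\{0\}$ such that
$$(x)\cap F_H\neq\varnothing\qquad\text{for all }x\in X\text{ with }xH\ne0 .$$
It suffices to show that $R=r(\varnothing)$ is good. Indeed, $xR\neq0$ for every $x\ne0$, and countably many sets $X$ cover $R$.

Suppose some member of $\mathcal H$ is not good. By the descending chain condition there is a minimal such member $H$. Let
$$X'=\{x\in X:xH\ne0\}.$$
For $y\in X'$, the right ideal $H_y=H\cap r(y)$ belongs to $\mathcal H$ and is strictly smaller than $H$, so it is good. Put $K=\bigcup_{y\in X'}H_y$.

*Case 1: $x_0K=0$ for some $x_0\in X'$.* Choose $h\in H$ with $x_0h\ne0$, and let $x\in X'$. If $xhs=0$, then $hs\in H_x\subseteq K$, so $x_0hs=0$. Thus $r(xh)\subseteq r(x_0h)$. Lemma 4.1 gives $x_0h\in Rxh\subseteq(x)$. So $H$ is good, with $F_H=\{x_0h\}$.

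*Case 2: $xK\ne0$ for all $x\in X'$.* By Lemma 4.2 there is a countable $Z\subseteq X'$ with $\ell(K)=\ell\big(\bigcup_{y\in Z}H_y\big)$. Each $x\in X'$ then satisfies $xH_y\ne0$ for some $y\in Z$. So $H$ is good, with $F_H=\bigcup_{y\in Z}F_{H_y}$.

Both cases contradict the choice of $H$. ∎

**Theorem 4.4.** *Let $R$ be a regular ring that is a countable union of annihilator-finite sets. Then every prime homomorphic image of $R$ is left and right primitive.*

*Proof.* By Lemma 4.1, a subset $X$ of a regular ring is annihilator-finite exactly when each $Y\subseteq X$ has a finite subset $Y_0$ with $Y\subseteq RY_0$. This property passes to homomorphic images. So a prime image of $R$ is countably separated, by Proposition 4.3. It is also idempotent-rich. Lemmas 2.1 and 2.2 show that it and its opposite ring are left primitive. ∎

**Proof of Theorem B.** Let $S$ be the left Noetherian subring. Write $T=\bigcup_nV_n$, where each $V_n$ is a finitely generated, hence Noetherian, left $S$-module.

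Let $R\subseteq T$ be a regular subring, and let $Y\subseteq R\cap V_n$. Then $SY=SY_0$ for some finite $Y_0\subseteq Y$. So $Y$ and $Y_0$ have the same right annihilator in $T$, and hence in $R$. Thus the sets $R\cap V_n$ are annihilator-finite, and Theorem 4.4 applies. ∎

The same proof works when $T$ is a union of countably many left Noetherian subrings.

## 5. Proof of Theorem C

We use the following observation and its right-hand version.

$(*)$ *If $N$ is a faithful simple left module, $0\ne v\in N$, and $I$ is a nonzero ideal, then some element of $I$ fixes $v$.*

Indeed, $\{w\in N:Iw=0\}$ is a proper submodule, hence zero. So $Iv=N$.

### 5.1. Parts 1 and 2

We iterate the idealizer $\mathbb Q+xA_1$ in the first Weyl algebra $A_1$; see [R] for idealizers.

Let $\lambda$ be $\omega$ or $\omega_1$. Take the Weyl algebra over $\mathbb Q$ on pairs $x_\alpha,y_\alpha$ for $\alpha<\lambda$. Thus $y_\alpha x_\alpha-x_\alpha y_\alpha=1$, and different pairs commute. This algebra is a directed union of Noetherian domains, so it has an Ore division ring of fractions $D$.

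Let $D_\alpha$ be the division subring generated by the pairs with index less than $\alpha$. It commutes with $x_\alpha$ and $y_\alpha$, and $D=\bigcup_{\alpha<\lambda}D_\alpha$. Let $W_\alpha\subseteq D_{\alpha+1}$ be the subring generated by $D_\alpha,x_\alpha,y_\alpha$. Put
$$J_\alpha=x_\alpha W_\alpha,\qquad I_\alpha=\sum_{\alpha\le\beta<\lambda}J_\beta,\qquad A=\mathbb Q+I_0 .$$
Each $J_\beta$ is a $D_\beta$-bimodule closed under multiplication, and $J_\gamma\subseteq D_\beta$ for $\gamma<\beta$. So $A$ is a subring of $D$. Each $I_\alpha$ is a nonzero ideal of $A$ and a $D_\alpha$-bimodule.

We claim that
$$I_\alpha\cap D_\alpha=0. \tag{5.1}$$
The derivation $[y_\alpha,-]$ is locally nilpotent on $W_\alpha$, but no power of it kills $x_\alpha^{-1}$. So $x_\alpha^{-1}\notin W_\alpha$. Hence $J_\alpha$ is a proper right ideal of $W_\alpha$, and $J_\alpha\cap D_\alpha=0$.

Now suppose $j_1+\dots+j_m\in D_\alpha$, where $0\ne j_i\in J_{\beta_i}$ and $\alpha\le\beta_1<\dots<\beta_m$. Then $j_m\in J_{\beta_m}\cap D_{\beta_m}=0$, a contradiction. This proves (5.1).

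Finally, the Weyl relation shows that
$$E_\alpha=\begin{pmatrix}x_\alpha\\ x_\alpha y_\alpha\end{pmatrix}\begin{pmatrix}y_\alpha&-1\end{pmatrix}\in M_2(J_\alpha)$$
is a nonzero idempotent. Its entries commute with $D_\alpha$.

**Proof of C(1).** Take $\lambda=\omega$, so that $A$ is a countable domain. Every nonzero $a\in A$ lies in some $D_\alpha$, and then $aI_\alpha=I_\alpha=I_\alpha a$. So every nonzero one-sided ideal of $A$ contains some $I_\alpha$.

By (5.1), $A$ is not a division ring, so its maximal one-sided ideals are nonzero. Hence $A$ has no faithful simple module on either side. By Morita invariance, the same holds for the countable prime ring $M_2(A)$. Every nonzero ideal of $M_2(A)$ contains some $M_2(I_\alpha)$, and so contains $E_\alpha$. ∎

**Proof of C(2).** Take $\lambda=\omega_1$. Using the embeddings $z\mapsto\operatorname{diag}(z,z)$, put
$$R=\bigcup_nM_{2^n}(A)\ \subseteq\ T=\bigcup_nM_{2^n}(D).$$
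The ring $T$ has countable dimension over $D$ on both sides. The ring $R$ is prime, being an increasing union of prime rings.

*The ring $R$ is idempotent-rich.* Let $0\ne z\in M_m(A)$, where $m$ is a power of $2$. Choose $\alpha$ with $z\in M_m(D_\alpha)$, and choose $w\in M_m(D_\alpha)$ with $zwz=z$. Then $p=zw$ is a nonzero idempotent.

View $E_\alpha$ in $M_{2m}(D)$ as a $2\times2$ matrix of scalar $m\times m$ blocks. It commutes with $p=\operatorname{diag}(p,p)$, so $pE_\alpha$ is idempotent. It is nonzero, because its entries are all the products of an entry of $p$ with an entry of $E_\alpha$. Since $wE_\alpha\in M_{2m}(J_\alpha)\subseteq R$, we have $pE_\alpha=z(wE_\alpha)\in zR$.

*The ring $R$ is not primitive.* Suppose $v\ne0$ lies in a faithful simple left module. By $(*)$, for each $\alpha<\omega_1$ some $u_\alpha\in\bigcup_nM_{2^n}(I_\alpha)$ fixes $v$. There are $m=2^n$ and an uncountable $\Gamma\subseteq\omega_1$ such that $u_\alpha\in M_m(I_\alpha)$ for all $\alpha\in\Gamma$.

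The left ideal $\sum_{\alpha\in\Gamma}M_m(D)(1-u_\alpha)$ is generated by finitely many elements $1-u_{\alpha_1},\dots,1-u_{\alpha_s}$. Choose $\beta\in\Gamma$ so large that their entries lie in $D_\beta$.

A column $\xi\in D_\beta^m$ killed by all the $1-u_{\alpha_i}$ is also killed by $1-u_\beta$. Then $\xi=u_\beta\xi$ has entries in $I_\beta\cap D_\beta=0$. Linear algebra over $D_\beta$ therefore gives $w_i\in M_m(D_\beta)$ with $\sum_iw_i(1-u_{\alpha_i})=1$. Since $u_\beta w_i\in M_m(I_\beta)\subseteq R$, we obtain
$$v=u_\beta v=\sum_i(u_\beta w_i)(1-u_{\alpha_i})v=0,$$
a contradiction.

This argument used only (5.1) and the fact that each ideal $I_\beta$ is a $D_\beta$-bimodule. These facts are left-right symmetric, so $R$ is not right primitive either. ∎

### 5.2. Part 3

Rings primitive on only one side were first constructed by Bergman [B]. The construction below iterates a form of the matrix wreath product of [AAJZ].

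Let $k$ be a field. Let $F$ be the algebra of $\mathbb N\times\mathbb N$ matrices with finitely many nonzero entries, with matrix units $e_{ij}$ for $i,j\ge0$. Put
$$t=1+\sum_{i\ge0}e_{i,i+1},\qquad P=t\,k[t],\qquad E=k[t]+F .$$
Then $te_{00}=e_{00}$. Also $tF=F$, since left multiplication by $t-1$ is locally nilpotent on $F$. Let $W$ be the right $E$-module of finitely supported rows, and let $w_0=(1,0,0,\dots)$. The rows $w_0t^i$, for $i\ge0$, form a basis of $W$.

Work in $\bigcup_nE^{\otimes n}$, identifying $a$ with $a\otimes1$. Put
$$R=\sum_{m\ge0}F^{\otimes m}\otimes P,\qquad R_n=\sum_{m<n}F^{\otimes m}\otimes P\subseteq E^{\otimes n},$$
$$I_n=\sum_{m\ge n}F^{\otimes m}\otimes P=F^{\otimes n}\otimes R .$$
The product of the $m$th and $m'$th summands lies in the summand with index $\max(m,m')$. So $R$ is a countable-dimensional algebra, and the $I_n$ are nonzero ideals.

We regard $E^{\otimes n}$ as an algebra of row- and column-finite matrices indexed by $\mathbb N^n$. Then $F^{\otimes n}$ is the ideal of all finite matrices.

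*Countable separation.* If $0\ne a\in R_n$, then $F^{\otimes n}aF^{\otimes n}=F^{\otimes n}$. Also $R^2\supseteq t(F\otimes R)=F\otimes R$. Hence
$$I_naI_n=F^{\otimes n}\otimes R^2\supseteq I_{n+1}.$$
So every nonzero ideal contains some $I_n$.

*Condition* (L). Let $I$ be a nonzero ideal and $K$ a nonzero right ideal. Choose $n$ such that $I_n\subseteq I$ and $K\cap R_n$ contains some $a\neq0$. Choose $g\in F^{\otimes n}$ such that $f=ag$ is a nonzero idempotent. Then
$$b=f\otimes e_{00}\otimes t=a\,(g\otimes e_{00}\otimes t)$$
is a nonzero element of $K$. Moreover $f\otimes t\in I$ and $(f\otimes t)b=b$.

So (L) holds. In particular $IK\ne0$, so $R$ is prime. By Lemma 2.2, $R$ is left primitive.

*The algebra $R$ is not right primitive.* We first show by induction that $1-u$ acts injectively on $W^{\otimes n}$ for every $u\in R_n$. This is trivial for $n=0$. For $n\geq 1$, write $u=u'\otimes1+u''$ with $u'\in R_{n-1}$ and $u''\in F^{\otimes(n-1)}\otimes P$. Let
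$$z=\sum_{i\ge m}z_i\otimes w_0t^i,\qquad z_i\in W^{\otimes(n-1)},\quad z_m\ne0.$$
The coefficient of $w_0t^m$ in $z(1-u)$ is $z_m(1-u')$, which is nonzero by induction.

Now suppose $v\ne0$ lies in a faithful simple right module. By $(*)$, we have $vu=v$ for some $u\in R$, say $u\in R_n$. By $(*)$ again, $vx=v$ for some $x\in I_n$.

Choose a diagonal idempotent $p\in F^{\otimes n}$ with $xp=x$. By injectivity, the finitely many rows of $1-u$ selected by $p$ are linearly independent. So $p(1-u)g=p$ for some $g\in F^{\otimes n}$. Then $gx\in I_n$ and $x^2=x(1-u)(gx)$. Hence
$$v=vx^2=(v-vu)(gx)=0,$$
a contradiction. This proves C(3). ∎

### 5.3. Part 4

The obstruction to primitivity here is the absence of a dense orbit, as in Steinberg [S]. The use of the continuum hypothesis is modelled on Kunen's compact L-space [Ku].

Let $\mathfrak B$ be the measure algebra of $\{0,1\}^{\mathbb N}$ with the fair product measure $\mu$, regarded as a Boolean ring. The countable group $G=\bigoplus_{\mathbb N}\mathbb Z/2$ acts on it by flipping coordinates. Let $G_n$ be the subgroup supported on the first $n$ coordinates. A *cylinder of length $n$* is a set defined by prescribing the first $n$ coordinates.

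An *exhaustion* is a sequence $u_1\le u_2\le\cdots$ in $\mathfrak B$ with $\mu(u_n)\to1$. An element $b\in\mathfrak B$ is *small* for this exhaustion if, for each $g\in G$, there is $n$ with $g(b)\le u_n$.

Given countably many exhaustions, some $b\ne0$ is small for all of them. To see this, enumerate the pairs consisting of one of the exhaustions and an element $g\in G$. For the $i$th pair ($i\ge1$), choose a term $u$ of the exhaustion with $\mu(u)>1-2^{-i-1}$. Let $b$ be the intersection of the resulting elements $g^{-1}(u)$. Then $\mu(b)\ge1/2$.

**Lemma 5.1.** *Let $B\subseteq\mathfrak B$ be a $G$-invariant unital subring containing the cylinders. Suppose that, for each exhaustion, $B$ contains a nonzero element that is small for it. Then the skew group ring $R=B\rtimes G$ is prime and regular, and is neither left nor right primitive.*

*Proof.* *Regularity.* Let $c$ be a cylinder of length $n$. Its $G_n$-translates partition $1$. So the elements $gch^{-1}$, for $g,h\in G_n$, form a full set of matrix units in $B\rtimes G_n$, with corner $cB$. Thus $B\rtimes G_n\cong M_{2^n}(cB)$ is regular. The union $R$ of these rings is regular too.

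*Primeness.* A nonzero ideal of $R$ contains some $z=\sum_{g\in G_n}b_gg$ whose identity coefficient $b_1$ is nonzero. For a suitable cylinder $c$ of length $n$, we have $czc=cb_1\ne0$. So every nonzero ideal contains a nonzero element of $B$.

Let $b,b'\in B$ be nonzero. By the zero-one law, the union of the translates of $b'$ has measure $1$. So $b\,g(b')\ne0$ for some $g$. Hence $R$ is prime.

*Non-primitivity.* Let $N$ be a simple left $R$-module and $0\ne v\in N$. Choose a maximal ideal $\mathfrak m$ of $B$ containing $\operatorname{ann}_B(v)$. Then $v\notin\mathfrak mN$. Otherwise $v=\sum_i b_iv_i$ with $b_i\in\mathfrak m$, and the element $e=\bigvee_i b_i\in\mathfrak m$ would fix $v$. This would put both $e$ and $1-e$ in $\mathfrak m$.

For each $n$, exactly one cylinder $c_n$ of length $n$ lies outside $\mathfrak m$, and these cylinders are nested. The elements $1-c_n\in\mathfrak m$ form an exhaustion. Let $0\ne b\in B$ be small for it. Then $g(b)\in\mathfrak m$ for every $g$, so
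$$RbN\subseteq\sum_{g\in G}g(b)N\subseteq\mathfrak mN\ne N .$$
Since $N$ is simple, $bN=0$. So $R$ is not left primitive. The anti-automorphism $bg\mapsto g^{-1}b$ shows that it is not right primitive either. ∎

**Proof of C(4).** The ring $B\rtimes G$ is free over $B$ on both sides, with basis $G$. Taking $B=\mathfrak B$ in Lemma 5.1 proves the first assertion.

Now assume the continuum hypothesis. There are $2^{\aleph_0}$ exhaustions, so we can list them as $(u^\alpha_n)_n$ for $\alpha<\omega_1$. Choose $b_\alpha\ne0$ small for all the exhaustions with index at most $\alpha$. Let $B$ be the subring generated by the cylinders and all the elements $g(b_\alpha)$. Lemma 5.1 applies to $R=B\rtimes G$.

Let $J$ be an ideal of $B$. Choose $w_1\le w_2\le\cdots$ in $J$ with $\mu(w_n)\to\sup_{c\in J}\mu(c)$, and put $w=\bigvee_nw_n\in\mathfrak B$. For $c\in J$ we have $\mu(c\vee w)=\lim_n\mu(c\vee w_n)\le\mu(w)$, so $c\le w$.

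The sequence $\big(w_n\vee(1-w)\big)_n$ is an exhaustion, say with index $\beta$. Let $K$ be the ideal of $B$ generated by the elements $g(b_\alpha)$ with $g\in G$ and $\alpha\ge\beta$. Every element of $K$ lies below some $w_n\vee(1-w)$. So every element of $J\cap K$ lies below some $w_n$.

The ring $B/K$ is countably generated, hence countable. Thus $J/(J\cap K)$ is countable. It follows that $J$ is generated by the $w_n$ together with countably many coset representatives.

So every ideal of $B$ is countably generated. By induction on $m$, every submodule of $B^m$ is countably generated. On either side, $R$ is a countable increasing union of free $B$-modules of finite rank. Hence every left or right $B$-submodule of $R$ is countably generated. In particular, so is every one-sided ideal of $R$. ∎

I do not know whether a prime non-primitive regular ring with all one-sided ideals countably generated can be constructed in ZFC alone.
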